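# A short proof of the Boney–Vasey theorem on chains of saturated models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boney and Vasey proved that in a tame superstable abstract elementary class with amalgamation, for all large $\lambda$, unions of chains of $\lambda$-saturated models are $\lambda$-saturated, the saturated models of size $\lambda$ carry a good frame, and limit models of size $\lambda$ are unique. We give an elementary proof, with the best known bounds on $\lambda$. The main step shows that for every invariant type there is a set of size at most $\chi^+$ realizing all its restrictions to sets of size $\chi$.

## 1. The theorem and what is new

Definitions are recalled in Section 2.

**Theorem 1.** *Let $K$ be a $\mu$-tame, $\mu$-superstable abstract elementary class (AEC) with amalgamation.*

1. *For $\lambda>\mu$, the union of any chain of $\lambda$-saturated models is $\lambda$-saturated.*
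2. *For $\lambda>\mu$, the $\lambda$-saturated models form an AEC with Löwenheim–Skolem number $\lambda$. There is a saturated model of size $\lambda$, and it is superlimit.*
3. *For $\lambda>\mu$, there is a type-full good $\lambda$-frame on the saturated models of size $\lambda$.*
4. *For $\lambda\ge\mu$, there is a unique limit model of size $\lambda$. Any two limit models over the same $M\in K_\lambda$ are isomorphic over $M$.*

### Previous proofs

The first-order case of (1) is due to Harnik and Shelah. Boney and Vasey [BV, Theorems 5.17 and 6.1] proved Theorem 1 for $\lambda\ge\lambda_0$, for some $\lambda_0<\beth_{(2^\mu)^+}$. They use Galois Morleyization, the Hanf number for the order property, and Shelah's theory of convergent sequences and averages. For (3) and (4) they quote a construction of good frames and Shelah's theorem on limit models in good frames.

VanDieren and Vasey [VV, Corollary 1.4] obtained the bounds above, stating (3) for $\lambda=\mu^+$. Their approach has four stages:

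- Failure of symmetry gives the order property, which gives instability by Shelah's argument with Ehrenfeucht–Mostowski models.
- Symmetry implies that reduced towers are continuous [VD2].
- Reduced and relatively full towers give uniqueness of limit models [GVV].
- Uniqueness of limit models gives the theorem on unions [VD3].

Vasey [Va2] simplified the towers, and recent work such as [BM] follows his version.

### What is new

The conclusions of Theorem 1 are known. The contribution is the proof, which rests on the following statement. Call a global type $p$ **$\chi$-satisfiable in** a set $I$ if $p|B$ is realized in $I$ for every set $B$ of size at most $\chi$.

**Theorem 2.** *Let $K$ be an AEC with amalgamation, joint embedding and no maximal models, stable in all sufficiently large cardinals. Let $p$ be a global type invariant over a model $E$, and let $\chi$ be infinite. Then $p$ is $\chi$-satisfiable in a set of size at most $\chi^+$.*

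A count of types shows that some set works, with no bound on its size. Stability in one singular cardinal then shrinks the set to size $\chi^+$. To my knowledge, this shrinking argument is new.

Part (1) and the symmetry axiom in (3) each follow from Theorem 2 in a few lines. Part (4) follows from (1) by a Löwenheim–Skolem argument. We use no towers, averages, indiscernibles, Ehrenfeucht–Mostowski models or Erdős–Rado theorem.

The proof of Theorem 1 quotes only the textbook facts (F1)–(F3) below. Like the earlier proofs, it needs the basic properties of nonsplitting. We prove these too, in Section 6.

The categoricity result [BV, Corollary 3.5] is a special case. Suppose $K$ has amalgamation and no maximal models, is $\kappa$-tame with $\kappa\ge\mathrm{LS}(K)$, and is categorical in some cardinal above $\kappa$. By the Shelah–Villaveces theorem, as proved in [BGVV], $K$ is $\kappa$-superstable. So (2) holds for all $\lambda>\kappa$. We do not treat the separate results of [BV] on strictly stable classes.

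## 2. Definitions and standard facts

We discard the models of size less than $\mu$. This is harmless, since a $\lambda$-saturated model of that size would be maximal. Amalgamation and joint embedding in $K_\mu$ now give joint embedding.

We therefore work in a monster model $\mathfrak C$. Every model embeds in $\mathfrak C$, and isomorphisms between its strong submodels extend to automorphisms. If $K$ had a maximal model, that model would serve as $\mathfrak C$; Proposition 3 rules this out.

To **move** a set **over** $A$ is to apply an automorphism fixing $A$ pointwise. A **type** over $A$ is the orbit of a single element under these automorphisms, and $S(A)$ is the set of such types. A type over a model $M$ is **algebraic** if it is realized in $M$. We write $Ma$ for $M\cup\{a\}$. Chains are increasing, but need not be strict or continuous. The letters $\delta,\sigma$ denote limit ordinals.

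- $K$ is **stable in $\lambda$** if $|S(M)|\le\lambda$ for all $M\in K_\lambda$.
- $K$ is **$\mu$-tame** if types over models are determined by their restrictions to submodels of size $\mu$.
- $M$ is **$\lambda$-saturated** if it realizes all types over its subsets of size less than $\lambda$. It is **saturated** if it is $\|M\|$-saturated.
- $N\ge M$ is **universal over $M$** if every set of size at most $\|M\|$ can be moved into $N$ over $M$.
- For $\delta<\lambda^+$, a **$(\lambda,\delta)$-limit model over $M$** is the union of a continuous chain $\langle M_i:i<\delta\rangle$ in $K_\lambda$ with $M_0=M$ and each $M_{i+1}$ universal over $M_i$.
- Let $E\le N$ have size $\mu$. A type $q\in S(N)$ **does not split over $E$** if $f(q|W)=q|W'$ for every isomorphism $f:W\to W'$ over $E$ between submodels of $N$ of size $\mu$ containing $E$.

The class $K$ is **$\mu$-superstable** if the following hold:

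- $\mu\ge\mathrm{LS}(K)$ and $K$ is stable in $\mu$.
- $K_\mu$ is nonempty, has joint embedding, and has no maximal models.
- If $\langle M_i:i<\delta\rangle$ witnesses that $N$ is a $(\mu,\delta)$-limit model, then each type over $N$ does not split over some $M_i$.

We use the following facts for cardinals $\lambda\ge\mathrm{LS}(K)$.

**(F1)** If $\langle M_i:i<\lambda\rangle$ is a chain in $K_\lambda$ and each $M_{i+1}$ realizes all types over $M_i$, then its union is universal over $M_0$. Hence, if $K$ is stable in $\lambda$, every model in $K_\lambda$ has a universal extension in $K_\lambda$. [GV, 2.9 and 2.12]

**(F2)** If $N$ is $\lambda$-saturated, $M\le N$, and $\mathrm{LS}(K)\le\|M\|<\lambda$, then every set of size at most $\lambda$ can be moved into $N$ over $M$. (For size less than $\lambda$ this is [Sh2, II.1.14]. For size $\lambda$, extend the embedding along a continuous chain of smaller models.)

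**(F3)** By back and forth, saturated models of the same size $\lambda>\mathrm{LS}(K)$ are isomorphic. So are any two $(\lambda,\delta)$-limit models with the same $\delta$, and the isomorphism can fix a common base. [Sh2, II.1; GVV]

The following standard fact is proved in Section 6.

**(F4)** Let $\langle M_i:i\le\delta\rangle$ be a continuous chain, and let $q_i\in S(M_i)$, $i<\delta$, be increasing. Suppose that for each limit $j<\delta$, $q_j$ is the only type over $M_j$ extending all earlier $q_i$. Then some type over $M_\delta$ extends all the $q_i$. In particular, this always holds for $\delta=\omega$.

A **global type** $p$ is a family of types $p|A\in S(A)$, one for each set $A$, compatible under restriction. It is **invariant over $M$** if $f(p|A)=p|f(A)$ for all $A$ and all automorphisms $f$ fixing $M$. It is **based on $M$** if it is invariant over some submodel of $M$ of size $\mu$.

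Write $M\lhd N$ if $M\le N$ and $N$ is universal over every submodel of $M$ of size $\mu$. For $M\le N$, this holds if $N$ is universal over $M$. By (F2), it also holds if $N$ is $\mu^+$-saturated.

The next proposition restates known properties of nonsplitting [GV, VD1, Bo, Va1]. Its proof, in Section 6, is independent of Sections 3–5.

**Proposition 3.** *Under the hypotheses of Theorem 1:*

**(a)** *$K$ has no maximal models and is stable in every $\lambda\ge\mu$.*

**(b)** *If $M\lhd N$, a global type based on $M$ is determined by its restriction to $N$. If that restriction is nonalgebraic, so is its restriction to every model.*

**(c)** *If $\langle M_i:i<\delta\rangle$ is a chain with $M_i\lhd M_{i+1}$, then every type over its union extends to a global type based on some $M_i$.*

## 3. Satisfiability and unions of chains

### Proof of Theorem 2

**Step 1: $p$ is $\chi$-satisfiable in some set.**

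This is an instance of Shelah's principle that the order property causes instability [Sh1, §4]. We prove it directly, with a Morley-style tree of large types.

Suppose it fails. A **ladder** is an ordinal-indexed sequence of pairs $(a_i,B_i)$ with $|B_i|\le\chi$ and
$$a_i\models p|B_j\iff j\le i.$$
There are ladders of every length. At stage $j$, choose $B_j$ so that $p|B_j$ is not realized in $\{a_i:i<j\}$, and then choose $a_j\models p|\bigcup_{i\le j}B_i$. Subsequences of ladders are ladders. By invariance, a ladder moved over $E$ is a ladder.

Fix a stability cardinal $\nu\ge\chi+\|E\|+\mathrm{LS}(K)$ of cofinality $\omega$. Choose $E\le M_0\le M_1\le\cdots$ with each $M_n\in K_\nu$ and $M_{n+1}$ universal over $M_n$.

A ladder **lies in** a type if all its $a_i$ realize that type. Call a type **wide** if ladders of every length lie in it. Since $\bigcup_n S(M_n)$ is a set, there is a regular $\theta>\nu$ such that no ladder of length $\theta$ lies in any of its non-wide members. As $|S(M_n)|<\theta$, the pigeonhole principle gives:

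> $(*)$ For every $n$, every ladder of length $\theta$ has a term $a_i$ whose type over $M_n$ is wide.

In particular, there is a wide type over $M_0$.

We claim that each wide $q\in S(M_n)$ has $\nu$ wide extensions in $S(M_{n+1})$. Take a ladder in $q$ of length $\theta\cdot\nu$ (ordinal product). Move it over $M_n$ so that
$$B_{\theta\cdot\alpha}\subseteq M_{n+1}\qquad\text{for all }\alpha<\nu.$$
This is possible because these sets have total size at most $\nu$. By $(*)$, each interval $[\theta\cdot\alpha,\theta\cdot(\alpha+1))$ contains an index $i$ such that $q_\alpha=\mathrm{tp}(a_i/M_{n+1})$ is wide. Each $q_\alpha$ extends $q$. If $\alpha<\beta$, then $q_\beta$ extends $p|B_{\theta\cdot\beta}$ and $q_\alpha$ does not. This proves the claim.

We obtain a $\nu$-branching tree of types of height $\omega$. By (F4), each branch extends to a type over $\bigcup_nM_n$. This gives $\nu^{\aleph_0}>\nu$ types over a model of size $\nu$, a contradiction.

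**Step 2: shrinking the set.**

Choose $\lambda_0\ge\chi+\|E\|+\mathrm{LS}(K)$ so that $K$ is stable in all larger cardinals. By Step 1, choose strictly increasing cardinals $\lambda_\alpha$ and sets $J_\alpha$, for $\alpha<\chi^+$, such that
$$p\text{ is }\lambda_\alpha\text{-satisfiable in }J_\alpha,\qquad |J_\alpha|\le\lambda_{\alpha+1}.$$

Let $\lambda=\sup_\alpha\lambda_\alpha$. Take $M\in K_\lambda$ containing $E$ and all the $J_\alpha$, and take $N\in K_\lambda$ universal over $M$. Write $N$ as an increasing union of sets $A_\alpha$, $\alpha<\chi^+$, with $|A_\alpha|\le\lambda_\alpha$. Choose $a_\alpha\in J_\alpha$ realizing $p|A_\alpha$.

We claim that $I=\{a_\alpha:\alpha<\chi^+\}$ works. Given $B$ with $|B|\le\chi$, take an automorphism $f$ fixing $M$ with $f(B)\subseteq N$. Since $\chi^+$ is regular, $f(B)\subseteq A_\alpha$ for some $\alpha$. Thus $a_\alpha$ realizes $p|f(B)=f(p|B)$. But $f$ fixes $a_\alpha$, so $a_\alpha$ realizes $p|B$. ∎

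From now on, $K$ is as in Theorem 1. By Proposition 3(a), Theorem 2 applies. By invariance, the set it provides still works after being moved over $E$.

### Proof of Theorem 1(1)

Let $M$ be the union of a chain $\langle M_i:i<\delta\rangle$ of $\lambda$-saturated models. Let $A\subseteq M$ have size less than $\lambda$, and let $q\in S(A)$. Put $\chi=|A|+\mu<\lambda$.

Extend $q$ to a type over $M$. By Proposition 3(c), extend it further to a global type $p$ invariant over some $E\le M_i$ of size $\mu$. By Theorem 2, $p$ is $\chi$-satisfiable in a set $I$ of size at most $\chi^+\le\lambda$. By (F2), move $I$ into $M_i$ over $E$. Then $q=p|A$ is realized in $M_i$. ∎

### Proof of Theorem 1(2)

Given (1), the only nontrivial AEC axiom is the Löwenheim–Skolem axiom. Let $N$ be $\lambda$-saturated, let $A\subseteq N$, and put $\nu=|A|+\lambda$.

For regular $\kappa\in(\mu,\lambda]$, stability lets us build a chain $\langle M_i:i<\kappa\rangle$ of submodels of $N$ of size at most $\nu$, with $A\subseteq M_0$, such that $M_{i+1}$ realizes every type over $M_i$ that is realized in $N$. Its union is $\kappa$-saturated. This settles the case of regular $\lambda$.

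If $\lambda$ is singular, repeat this construction to get a chain indexed by the regular $\kappa\in(\mu,\lambda)$, whose $\kappa$-th member is $\kappa$-saturated of size at most $\nu$. By (1), applied to its tails, the union is $\lambda$-saturated. Since $\lambda$-saturated models have size at least $\lambda$, the Löwenheim–Skolem number is exactly $\lambda$.

Every set lies in some $\lambda$-saturated model, so every set of size at most $\lambda$ lies in a saturated model of size $\lambda$. By (F3), this model is unique up to isomorphism. It is therefore universal in $K_\lambda$ and has a proper extension isomorphic to itself. By (1), the union of a chain of fewer than $\lambda^+$ copies of it is another copy. That is, it is superlimit. ∎

## 4. The good frame

We will use the following observation.

> $(\dagger)$ Suppose $r$ is invariant over $M\subseteq A$ and $b\models r|A$. Then any set $X$ can be moved over $A$ so that $b\models r|(A\cup X)$.

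Indeed, take $b'\models r|(A\cup X)$ and apply an automorphism over $A$ sending $b'$ to $b$.

The next lemma is the analogue of the first-order fact that a generically stable type commutes with every invariant type.

**Lemma 4.** *Let $p,r$ be global types invariant over $M$. If $b\models r|M$ and $a\models p|Mb$, then $b\models r|Ma$.*

*Proof.* By Theorem 2, $p$ is $\|M\|$-satisfiable in some set $I$. By $(\dagger)$, we may assume $b\models r|(M\cup I)$. Choose $a'\in I$ realizing $p|Mb$. Then $b\models r|Ma'$. Apply an automorphism over $Mb$ sending $a'$ to $a$. ∎

### Proof of Theorem 1(3)

We verify the axioms of [Sh2, II.2.1]. Let $\mathcal S$ be the class of saturated models of size $\lambda$. By Section 3, $\mathcal S$ is closed under unions of chains of length less than $\lambda^+$ and has a superlimit. Every model in $K_\lambda$ extends to a member of $\mathcal S$. Hence $\mathcal S$ has the same Galois types as $K$, and inherits amalgamation, joint embedding, no maximal models and stability. We take all nonalgebraic types as basic, so density of basic types is trivial.

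For $M\in\mathcal S$ we have $M\lhd M$. By Proposition 3(b) and (c), the latter for a constant chain, every $q\in S(M)$ has exactly one global extension $\widehat q$ based on $M$.

For $M\le N$ in $\mathcal S$, say that a nonalgebraic $q\in S(N)$ **does not fork over $M$** if $\widehat q$ is based on $M$. Equivalently,
$$\widehat q=\widehat{q|M}.$$

*Invariance, monotonicity, transitivity and uniqueness* are immediate from these two descriptions.

*Existence and extension.* If $q\in S(M)$ is nonalgebraic and $M\le N$, then $\widehat q|N$ is nonalgebraic by Proposition 3(b). It does not fork over $M$.

*Local character.* Let $M=\bigcup_{i<\delta}M_i$ be the union of a chain in $\mathcal S$, with $\delta<\lambda^+$, and let $q\in S(M)$. By Proposition 3(c), $\widehat q$ is based on some $M_i$.

*Continuity.* In the same situation, suppose every $q|M_j$ is nonalgebraic and does not fork over $M_0$. Then $q$ is nonalgebraic. With $i$ as above, $\widehat q=\widehat{q|M_i}=\widehat{q|M_0}$.

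*Symmetry.* Let $a,b\notin M$, and put $p=\widehat{\mathrm{tp}(a/M)}$ and $r=\widehat{\mathrm{tp}(b/M)}$. Suppose $\mathrm{tp}(a/N_b)$ does not fork over $M$, for some $N_b\in\mathcal S$ containing $Mb$. Then $a\models p|Mb$, so $b\models r|Ma$ by Lemma 4. Take any $N_a\in\mathcal S$ containing $Ma$. By $(\dagger)$, move it over $Ma$ so that $b\models r|N_a$. Then $\mathrm{tp}(b/N_a)$ does not fork over $M$.

*Nonforking amalgamation.* With $a,b,p,r$ as above, let $N_a\supseteq Ma$ and $N_b\supseteq Mb$ be arbitrary members of $\mathcal S$. Move $(N_a,a)$ over $M$ so that $a\models p|N_b$. The preceding argument then moves $N_a$ over $Ma$ so that also $b\models r|N_a$. ∎

## 5. Limit models

As in [Sh2, II.4] and [GVV], we use a rectangular array of models. VanDieren [VD2] used towers to show that (1) at $\lambda^+$ implies uniqueness of limit models at $\lambda$. Here we simply choose the array inside a fixed chain of large models.

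### Proof of Theorem 1(4)

Limit models exist by (F1). Fix $M\in K_\lambda$ and limit ordinals $\delta,\sigma<\lambda^+$. By (F3), it suffices to find one model that is both $(\lambda,\delta)$-limit and $(\lambda,\sigma)$-limit over $M$.

Put $\gamma=\lambda\cdot\delta$ (ordinal product). Choose a chain $\langle N_i:i<\gamma\rangle$ of $\lambda^+$-saturated models containing $M$, such that $N_{i+1}$ realizes all types over $N_i$. By (1), its union $N$ is $\lambda^+$-saturated.

We choose $M_i^\alpha\le N_i$ of size $\lambda$, for $i<\gamma$ and $\alpha<\sigma$, increasing in both indices. Write $M^\alpha=\bigcup_iM_i^\alpha$. Start with $M_i^0=M$, and take unions at limit $\alpha$. At successor stages we require:

- **(i)** $M^{\alpha+1}$ is universal over $M^\alpha$.
- **(ii)** $M_i^{\alpha+1}$ is universal over $M_i^\alpha$.
- **(iii)** For every global type $p$ based on $M_i^\alpha$, the model $M_{i+1}^{\alpha+1}$ contains a realization of $p|N_i$.

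For (i), use (F1) and (F2) to find $U\le N$ of size $\lambda$ universal over $M^\alpha$, and put $U\cap N_i$ into $M_i^{\alpha+1}$. For (ii), include a universal extension of $M_i^\alpha$ of size $\lambda$, chosen inside $N_i$. For (iii), there are at most $\lambda$ such types by Proposition 3(a) and (b), and each $p|N_i$ is realized in $N_{i+1}$.

Thus each $M_i^{\alpha+1}$ only has to contain a prescribed subset of $N_i$ of size $\lambda$, together with the $M_j^{\alpha+1}$ for $j<i$. The Löwenheim–Skolem axiom provides these models, by recursion on $i$.

Set $M_i=\bigcup_\alpha M_i^\alpha$ and
$$M^*=\bigcup_{\alpha<\sigma}M^\alpha=\bigcup_{i<\gamma}M_i.$$
By (i), $M^*$ is $(\lambda,\sigma)$-limit over $M$.

By (ii) and Proposition 3(c), every type over $M_i$ extends to a global type based on some $M_i^\alpha$. Since $M_i\le N_i$, (iii) shows that the type is realized in $M_{i+1}$.

Put $P_0=M$ and $P_j=\bigcup_{i<\lambda\cdot j}M_i$ for $0<j\le\delta$. This chain is continuous. By (F1), $P_{j+1}$ is universal over $M_{\lambda\cdot j}$, hence over $P_j$. So $M^*=P_\delta$ is also $(\lambda,\delta)$-limit over $M$. ∎

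## 6. Proofs of the background facts

The arguments in this section are adapted from [GV, VD1, Bo, Va1].

### Proof of (F4)

Fix $a\models q_0$. We build increasing embeddings $f_i:M_i\to\mathfrak C$ for $i\le\delta$, with $a\models f_i(q_i)$ for $i<\delta$. Let $f_0$ be the identity.

Given $f_i$, extend it to an automorphism $g$. A realization of $g(q_{i+1})$ can be sent to $a$ by an automorphism $h$ fixing $f_i(M_i)$. Put $f_{i+1}=(h\circ g)|M_{i+1}$.

At a limit $j$, put $f_j=\bigcup_{i<j}f_i$. The type $f_j^{-1}\bigl(\mathrm{tp}(a/f_j(M_j))\bigr)$ extends all earlier $q_i$. For $j<\delta$ it therefore equals $q_j$. For $j=\delta$ it is the required type. ∎

### Proof of Proposition 3

The letters $E,F,W$, possibly decorated, denote models of size $\mu$. Nonsplitting is preserved by restricting the type or enlarging the base. If $q$ splits over $E$, then so does some $q|W$. By (F1), a model universal over $E$ has a submodel of size $\mu$ universal over $E$.

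**Uniqueness.** *Let $M\lhd N\le N'$. Suppose $q,r\in S(N')$ agree on $N$, and each does not split over some submodel of $M$ of size $\mu$. Then $q=r$.*

Choose one $E\le M$ that works for both. Given $E\le W\le N'$, move $W$ into $N$ by some $f$ over $E$. Then
$$f(q|W)=q|f(W)=r|f(W)=f(r|W).$$
Tameness gives $q=r$.

**Local character.** *Let $M$ be the union of a chain as in (c). Each $q\in S(M)$ does not split over some $E$ contained in some $M_i$.*

We may assume $\delta$ is regular. If $\delta>\mu$, every $E\le M$ lies in some $M_i$. Then $M\lhd M$, and we may replace the chain by the constant chain $M$ of length $\omega$. So assume $\delta\le\mu$.

If the claim fails, recursively choose a continuous chain of models $E_i\le M_i$, and models $W_i$ with $E_i\le W_i\le M$, such that:

- $q|W_i$ splits over $E_i$;
- $E_{i+1}$ is universal over $E_i$ and contains $W_j\cap M_{i+1}$ for all $j\le i$.

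The union $E_\delta$ contains every $W_i$. So $q|E_\delta$ splits over every $E_i$, contradicting superstability.

**Stability.** Let $\lambda>\mu$, and assume inductively stability in $[\mu,\lambda)$. Given $N\in K_\lambda$ and $E'\le N$, use (F1) and an enumeration of $N$ to build a continuous chain $\langle N_i:i\le\lambda\rangle$ with
$$N_0=E',\qquad \|N_i\|\le\mu+|i|,\qquad N_i\lhd N_{i+1},\qquad N\le N_\lambda.\tag{R}$$
By local character and uniqueness, a type over $N_\lambda$ is determined by an index $i<\lambda$ and its restriction to $N_{i+1}$. Hence $|S(N)|\le|S(N_\lambda)|\le\lambda$.

**Extension.** *Suppose $E\lhd E'$ and $q\in S(E')$ does not split over $E$. For every $N\ge E'$, there is an extension $q_N\in S(N)$ of $q$ that does not split over $E$.*

Such extensions are unique, and hence compatible under restriction. We prove existence by induction on $\lambda=\|N\|$.

If $\lambda=\mu$, move $N$ into $E'$ by some $f$ over $E$, and put $q_N=f^{-1}(q|f(N))$. This type does not split over $E$. It extends $q$ because $q|f(E')=f(q)$.

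If $\lambda>\mu$, take a chain (R). We claim that for limit $\delta\le\lambda$, any $r\in S(N_\delta)$ extending all $q_{N_i}$, $i<\delta$, does not split over $E$.

By local character, $r$ does not split over some $F$ with $E'\le F\le N_i$, where $i<\delta$. Choose $F'\le N_{i+1}$ universal over $F$. For any $W$ with $F'\le W\le N_\delta$, the types $r|W$ and $q_W$ agree on $F'$ and do not split over $F$. By uniqueness they are equal. So no such $r|W$ splits over $E$, which proves the claim.

For $\delta<\lambda$, the claim forces $r=q_{N_\delta}$. Thus (F4) gives a type over $N_\lambda$ extending all $q_{N_i}$, $i<\lambda$. By the claim it does not split over $E$. Its restriction to $N$ is the required $q_N$.

**Proof of (c).** Let $r$ be a type over the union. By local character, $r$ does not split over some $E\le M_i$. Choose $E'\le M_{i+1}$ universal over $E$, and apply extension to $q=r|E'$. The types $q_N$ define a global type $p$, which extends $r$ by uniqueness.

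If $f$ fixes $E$, nonsplitting gives $f(p|W)=p|f(W)$ for all $W\ge E$. By tameness, the same holds for all models containing $E$, and hence for all sets. So $p$ is invariant over $E$.

**Proof of (b).** If $p$ is invariant over $E\le M$, its restrictions to models containing $E$ do not split over $E$. So the first assertion follows from uniqueness.

For the second, suppose $p|N'$ is realized by some $c\in N'$. Then $c$ is the only realization of $p|\{c\}$. Move $c$ over $E$ to some $c'\in N$. By invariance, $c'$ is the only realization of $p|\{c'\}$. So $p|N$ is algebraic.

**Proof of (a).** Stability was proved above. Choose a chain $E_0\lhd E_1\lhd\cdots$ of length $\omega$. Its union has size $\mu$, so it is not maximal, and there is a nonalgebraic type over it. By (c) and (b), there is a nonalgebraic type over every model. Hence no model is maximal. ∎

## References

[BGVV] W. Boney, R. Grossberg, M. VanDieren and S. Vasey, *Superstability from categoricity in abstract elementary classes*, Ann. Pure Appl. Logic 168 (2017). arXiv:1609.07101.

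[BM] J. Beard and M. Mazari-Armida, *On the spectrum of limit models*, arXiv:2503.11605.

[Bo] W. Boney, *Tameness and extending frames*, J. Math. Log. 14 (2014). arXiv:1308.6006.

[BV] W. Boney and S. Vasey, *Chains of saturated models in AECs*, Arch. Math. Logic 56 (2017). arXiv:1503.08781.

[GV] R. Grossberg and M. VanDieren, *Galois-stability for tame abstract elementary classes*, J. Math. Log. 6 (2006). arXiv:math/0509535.

[GVV] R. Grossberg, M. VanDieren and A. Villaveces, *Uniqueness of limit models in classes with amalgamation*, Math. Log. Q. 62 (2016).

[Sh1] S. Shelah, *Categoricity for abstract classes with amalgamation*, Ann. Pure Appl. Logic 98 (1999).

[Sh2] S. Shelah, *Classification Theory for Abstract Elementary Classes*, College Publications, 2009.

[Va1] S. Vasey, *Forking and superstability in tame AECs*, J. Symb. Log. 81 (2016). arXiv:1405.7443.

[Va2] S. Vasey, *The categoricity spectrum of large abstract elementary classes*, Selecta Math. 25 (2019). arXiv:1805.04068.

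[VD1] M. VanDieren, *Categoricity in abstract elementary classes with no maximal models*, Ann. Pure Appl. Logic 141 (2006).

[VD2] M. VanDieren, *Superstability and symmetry*, Ann. Pure Appl. Logic 167 (2016).

[VD3] M. VanDieren, *Symmetry and the union of saturated models in superstable abstract elementary classes*, Ann. Pure Appl. Logic 167 (2016).

[VV] M. VanDieren and S. Vasey, *Symmetry in abstract elementary classes with amalgamation*, Arch. Math. Logic 56 (2017). arXiv:1508.03252.
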